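# A short proof of the pointwise structure theorem for the hard-sphere Boltzmann equation with polynomial tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Wu described, pointwise in time, space and velocity, the near-Maxwellian solutions of the three-dimensional hard-sphere Boltzmann equation whose initial perturbation has a polynomial velocity tail. We give a much shorter proof from the same linear input, the Green's function estimate of Liu and Yu. It rests on one convolution inequality and one contraction argument, and needs no energy or regularization estimates. It also gives slightly more: every velocity exponent $\beta>6$ is allowed, and the algebraically decaying nonlinear waves are confined to the exact sound cone.

## 1. Introduction

### 1.1 Setting and theorem

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\bar t=1+t$, $c=\sqrt{5/3}$ and $M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. The collision operator is $Q=Q^+-Q^-$, where
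$$Q^+(g,h)=\int_{\mathbb R^3}\!\int_{S^2}|q\cdot n|\,g(\xi_*')h(\xi')\,dn\,d\xi_*,\qquad Q^-(g,h)=\int_{\mathbb R^3}\!\int_{S^2}|q\cdot n|\,g(\xi_*)h(\xi)\,dn\,d\xi_*,$$
with $q=\xi-\xi_*$, $\xi'=\xi-(q\cdot n)n$ and $\xi_*'=\xi_*+(q\cdot n)n$. Define
$$\nu=Q^-(M,1),\qquad \mathcal Kg=Q^+(M,g)+Q(g,M),\qquad \mathcal K_s=\mathbf 1_{|\xi|\ge R}\,\mathcal K,\qquad \mathcal K_b=M^{-1/2}\mathbf 1_{|\xi|<R}\,\mathcal K,$$
$$\Gamma(g,h)=M^{-1/2}Q(\sqrt Mg,\sqrt Mh),\qquad Lg=\Gamma(\sqrt M,g)+\Gamma(g,\sqrt M).$$
Following [1], consider the system
$$\begin{aligned}(\partial_t+\xi\cdot\nabla_x+\nu)f_1&=\mathcal K_sf_1+B(f_1,f_2),& f_1|_{t=0}&=\varepsilon f_0,\\ (\partial_t+\xi\cdot\nabla_x-L)f_2&=\mathcal K_bf_1+\Gamma(f_2,f_2),& f_2|_{t=0}&=0,\end{aligned}\tag{1}$$
where $B(f_1,f_2)=Q(f_1,f_1)+Q(f_1,\sqrt Mf_2)+Q(\sqrt Mf_2,f_1)$. If $(f_1,f_2)$ solves (1), then $F=M+f_1+\sqrt Mf_2$ solves
$$\partial_tF+\xi\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=M+\varepsilon f_0.$$
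Solutions are mild, that is, integrated along characteristics. Pointwise bounds on them hold almost everywhere.

The linear and nonlinear wave profiles are
$$\Phi_D=\mathbf 1_{|x|\le ct}\,(\bar t+|x|^2)^{-3/2}+\bar t^{-3/2}e^{-\frac{|x|^2}{D\bar t}}+\bar t^{-2}e^{-\frac{(|x|-ct)^2}{D\bar t}}+e^{-\frac{t+|x|}D},$$
$$\Psi=\bar t^{-2}\Big(1+\frac{|x|^2}{\bar t}\Big)^{-3/2}+\bar t^{-5/2}\Big(1+\frac{(|x|-ct)^2}{\bar t}\Big)^{-1}.$$
We call the four terms of $\Phi_D$ the Riesz, diffusion, Huygens and exponential terms.

**Theorem 1.** *Let $\beta>6$ and $R\ge R_0(\beta)$. There are $\varepsilon_0,\kappa,D,C>0$, depending only on $\beta$ and $R$, with the following property. If $|f_0|\le\langle\xi\rangle^{-\beta}\mathbf 1_{|x|\le1}$ and $0<\varepsilon\le\varepsilon_0$, then (1) has a global solution satisfying*
$$\langle\xi\rangle^\beta|f_1|\le C\varepsilon\exp\Big(-\kappa\big[\langle\xi\rangle\min(\langle\xi\rangle,t)+t+|x|\big]\Big),\tag{2}$$
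$$\langle\xi\rangle^\beta|f_2|\le C\varepsilon\,\Phi_D+C\varepsilon^2\,\mathbf 1_{|x|\le ct}\,\Psi.\tag{3}$$

Normalizing $f_0$ only rescales $\varepsilon$. Theorem 1 therefore contains the main theorem of Lin, Wang and Wu [1, Theorem 1]. That theorem asserts (2) and (3) for sufficiently large $\beta$, with $\mathbf 1_{|x|\le(c+\delta)t}$ in place of $\mathbf 1_{|x|\le ct}$, and with $\varepsilon_0$ and the constants depending on $\delta>0$.

### 1.2 Previous work and what is new

The method of pointwise wave interactions was developed for the multidimensional Navier–Stokes equations by Liu and Wang [6]. Liu and Yu [2, 3] constructed the Green's function of the linearized Boltzmann equation. The splitting (1) is of Caflisch type [7]; see also [8].

To my knowledge, the proof in [1] is the only previous proof of its main theorem. The sequel [4], on hard potentials, also combines region-by-region convolution estimates with a weighted energy method. For the relativistic equation, Li and Zhong [5] obtain a bound with the exact sound cone, but without the extra factor $\bar t^{-1/2}$ that $\Psi$ carries.

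The new contribution is the proof, which replaces the steps of [1] as follows.

| In [1] | Here |
|---|---|
| Nine convolution lemmas, based on five space-time regions (§6) | One inequality with three cases (Lemma 3), and the one-line estimate (11) |
| Picard expansion, $H^2$ regularization and weighted energy estimates outside the cone (§4) | Subadditivity of one explicit function (Lemma 4(a)) |
| Quoted kernel bounds, their weighted versions and a separate argument for the Gaussian tail (§§2, 5) | A direct collision estimate and concavity (Lemma 2) |
| Three transport lemmas (§2) | The elementary bounds (12) and (13) |

Existence and all the bounds then come from a single fixed point. The explicit range $\beta>6$ and the removal of $\delta$ are by-products.

Several ideas are borrowed. The time-dependent velocity weight and the use of bipolar coordinates are taken from [1]. Smallness of the gain term at large velocities goes back to Arkeryd, Esposito and Pulvirenti [9], and explicit constants of the kind found below appear in [10]. Optimizing over exponential weights is familiar from Davies's heat kernel bounds [11]. The velocity bootstrap in Lemma 5 is the classical one of Grad and Ukai.

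### 1.3 Quoted results

We use two published linear results, both of which [1] also takes as given. Nothing proved in [1] is used. The constants in $\lesssim$ depend only on $\beta$ and $R$.

**Grad's kernel bound [12].** *One has $L=-\nu+K$, where $K$ has an integral kernel bounded by $C|\xi-\xi_*|^{-1}e^{-|\xi-\xi_*|^2/10}$.*

Consequently $K$ is bounded on $L^2_\xi$, maps $L^2_\xi$ to $L^\infty_\xi$, and preserves every bound $|g|\lesssim\langle\xi\rangle^{-k}$. Let $\mathbb G^t$ be the semigroup generated by $L-\xi\cdot\nabla_x$ on $L^2_{x,\xi}$.

Call a function *microscopic* if, for each $x$, it is orthogonal in $L^2_\xi$ to $\sqrt M$, $\xi_i\sqrt M$ and $|\xi|^2\sqrt M$. By the conservation laws, $\Gamma(h,h)$ is microscopic.

**The Liu–Yu estimate [2, 3].** *There are $C,D_0>0$ such that, whenever $|g(x,\xi)|\le\langle\xi\rangle^{-3}\mathbf 1_{|x|\le1}$,*
$$\|\mathbb G^tg(x,\cdot)\|_{L^2_\xi}\le C\,\Phi_{D_0}(t,x).$$
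*If $g$ is also microscopic, the right side can be multiplied by $\bar t^{-1/2}$.*

This is the estimate that [1] quotes from Liu and Yu, restricted to localized data and to the weaker $L^2_\xi$ norm on the left. (In [1] the microscopic hypothesis is misprinted as $\mathrm P_1h_0=0$.)

We also record bounds for $\nu=2\pi\int|\xi-\xi_*|M(\xi_*)\,d\xi_*$. Symmetrizing under $\xi_*\mapsto-\xi_*$ and using $\int|\xi_*|M\,d\xi_*>1$ gives
$$4\langle\xi\rangle\le2\pi\max(1,|\xi|)\le\nu\lesssim\langle\xi\rangle.\tag{4}$$

## 2. Collision estimates

Since $\beta>6$, we can fix $\kappa\in(0,\frac14]$ so small that $\mu=e^{\kappa\langle\xi\rangle^2}M$ satisfies
$$\frac{4\|\mu\|_{L^1}}{\beta-2}<(1-\kappa)^2.$$
Put $m=\langle\xi\rangle^{-\beta}$ and $\omega=\exp\big(-\kappa\langle\xi\rangle\min(\langle\xi\rangle,t)\big)$. Then $M\le\omega\mu$ and $\sqrt M\lesssim\omega\le1$.

**Lemma 2.** *There is $R_0(\beta)$ such that, for all $t\ge0$ and $|g|,|h|\le\omega m$,*
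$$|Q(g,h)|+|\mathcal Kg|\lesssim\nu\omega m,\qquad |\mathcal Kg|\le(1-\kappa)^2\nu\omega m\quad\text{for }|\xi|\ge R_0.$$
*Moreover, $|\Gamma(g,h)|\lesssim\nu m$ whenever $|g|,|h|\le m$.*

*Proof.* **Removing $\omega$.** The function $z\mapsto\min(z,t\sqrt z)$ is nondecreasing, concave and zero at $0$, so it is subadditive. Energy conservation gives $\langle\xi\rangle^2\le\langle\xi'\rangle^2+\langle\xi_*'\rangle^2$. Hence $\omega(\xi')\omega(\xi_*')\le\omega(\xi)$, and
$$|Q^\pm(g,h)|\le\omega\,Q^\pm(m,m).$$

Under the measure $|q\cdot n|\,dn$, the point $\xi'$ is uniformly distributed on the sphere with diameter $[\xi,\xi_*]$, and $\xi_*'$ is its antipode. So $\xi'$ and $\xi_*'$ can be interchanged in $Q^+$, and the same argument gives
$$|\mathcal Kg|\le\omega\Big(2Q^+(\mu,m)+\frac\mu m\,Q^-(m,m)\Big).$$
Here $\mu/m$ is bounded and tends to zero at infinity. Also, $\Gamma$ is the integral defining $Q$ with an extra factor $\sqrt{M(\xi_*)}\le1$. It therefore suffices to prove
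$$Q^\pm(m,m)\lesssim\nu m,\qquad\limsup_{|\xi|\to\infty}\frac{Q^+(\mu,m)}{\nu m}\le\frac{2\|\mu\|_{L^1}}{\beta-2}.\tag{5}$$

**Proof of (5).** The bound for $Q^-$ holds because $\beta>4$. For $Q^+$, put $v=|\xi|$ and $p=\xi\cdot n$, and write $\xi_*=an+\zeta$ with $\zeta\perp n$. Then
$$|q\cdot n|=|p-a|,\qquad \xi_*'=pn+\zeta,\qquad|\xi'|^2=v^2-p^2+a^2.$$
The image of $dn$ under $n\mapsto p$ is $(2\pi/v)\,dp$ on $[-v,v]$. Thus, for radial $\varphi\ge0$,
$$\int_{S^2}\int_{n^\perp}\varphi(pn+\zeta)\,d\zeta\,dn\le\frac{2\pi}v\|\varphi\|_{L^1}.\tag{6}$$
For $\varphi=m$ the left side is also bounded uniformly in $v$, so it is $\lesssim\langle\xi\rangle^{-1}$.

In $Q^+(m,m)$ we may restrict to $|\xi'|\ge|\xi_*'|$ at the cost of a factor 2. On that set $2|\xi'|^2\ge v^2+a^2$, so
$$Q^+(m,m)\lesssim\langle\xi\rangle^{-1}\int_{\mathbb R}\frac{(v+|a|)\,da}{(1+v^2+a^2)^{\beta/2}}\lesssim\langle\xi\rangle^{1-\beta}\lesssim\nu m.$$

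Now let $v\to\infty$ in $Q^+(\mu,m)$. Where $|\xi_*'|^2>v$ we have $\mu(\xi_*')\le o(1)\,m(\xi_*')$, so this set contributes $o(\nu m)$. Elsewhere $p^2\le v$, and (6) bounds the contribution by
$$\frac{2\pi\|\mu\|_{L^1}}v\int_{\mathbb R}\frac{(\sqrt v+|a|)\,da}{(v^2-v+a^2)^{\beta/2}}=2\pi v^{1-\beta}\Big(\frac{2\|\mu\|_{L^1}}{\beta-2}+o(1)\Big).$$
Since $\nu\ge2\pi v$, this proves (5). ∎

## 3. One convolution inequality

Every wave concentrates either at $x=0$ or on the sound cone. We treat them together by setting
$$d(t,x)=\min\big(|x|,\ \big||x|-ct\big|\big),\qquad V(t,x)=\frac1{(\sqrt{\bar t}+|x|)\,(\sqrt{\bar t}+d(t,x))^2}\le\bar t^{-3/2}.$$

**Lemma 3.** *With $\tau=t-s$ and $z=x-y$,*
$$J(t,x):=\int_0^t\!\int_{\mathbb R^3}\bar\tau^{-1/2}\,V(\tau,z)\,V(s,y)^2\,dy\,ds\lesssim\bar t^{-1/2}V(t,x).$$

*Proof.* For radial $F,G\ge0$ and $r=|x|>0$, bipolar coordinates give
$$(F*G)(x)=\frac{2\pi}r\int_0^\infty\rho\,G(\rho)\int_{|r-\rho|}^{r+\rho}\sigma F(\sigma)\,d\sigma\,d\rho.$$
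From the definition of $V$ we have $\int_0^\infty\rho V(s,\rho)\,d\rho\lesssim\bar s^{-1/2}$ and $\int_0^\infty\rho^2V(s,\rho)^2\,d\rho\lesssim\bar s^{-3/2}$. The inner interval above has length at most $2\rho$. Therefore
$$|\cdot|^{-1}*V(s)^2\lesssim r^{-1}\bar s^{-3/2},\qquad V(\tau)*V(s)\lesssim r^{-1}(\bar\tau\bar s)^{-1/2}.\tag{7}$$

**Reduction to $d(t,x)\ge\sqrt{\bar t}$.** Translation by $O(\sqrt{\bar s})$ changes $V(s,\cdot)$ by at most a bounded factor. For each $s$, one of $\bar s,\bar\tau$ is at least $\bar t/2$. Shifting the corresponding factor in the convolution shows that a translation of length at most $4\sqrt{\bar t}$ changes $J(t,\cdot)$ by at most a bounded factor. The same holds for $V(t,\cdot)$.

The radii at which $d<\sqrt{\bar t}$ have total length at most $3\sqrt{\bar t}$. After such a translation we may therefore assume
$$b:=d(t,x)\ge\sqrt{\bar t}.$$
Then $r\ge b$, and we must show $J\lesssim\bar t^{-1/2}r^{-1}b^{-2}$. We split the domain of integration into three sets.

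**(i) $d(\tau,z)\ge b/4$.** Here $V(\tau,z)\lesssim b^{-2}|z|^{-1}$. By (7), the contribution is
$$\lesssim r^{-1}b^{-2}\int_0^t\bar\tau^{-1/2}\bar s^{-3/2}\,ds\lesssim\bar t^{-1/2}r^{-1}b^{-2}.$$

**(ii) $d(\tau,z)<b/4$ and $|y|\ge b/4$.** We claim that
$$V(s,y)\lesssim b^{-2}(\bar\tau/\bar t)^{1/2}.\tag{8}$$
If $d(s,y)\ge b/4$, then $V(s,y)\lesssim b^{-3}\le b^{-2}\bar t^{-1/2}$, which gives (8).

Otherwise $d(s,y)=\big||y|-cs\big|<b/4\le|y|$. Then $|y|>cs/2$, so $V(s,y)\lesssim\bar s^{-2}$. The triangle inequality gives
$$b\le d(\tau,z)+cs+|y|\le d(\tau,z)+d(s,y)+2cs<\tfrac b2+2cs.$$
Hence $s\gtrsim b$. Exchanging $(s,y)$ and $(\tau,z)$ in this display gives $\tau\gtrsim b$. Thus $\bar s\bar\tau\gtrsim\bar t\,b$, and
$$\bar s^{-2}=\bar s^{-3/2}\,\bar\tau^{1/2}(\bar s\bar\tau)^{-1/2}\lesssim b^{-2}(\bar\tau/\bar t)^{1/2}.$$
This proves (8).

Apply (8) to one factor $V(s,y)$ in $J$ and then use (7). The contribution is
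$$\lesssim\bar t^{-1/2}r^{-1}b^{-2}\int_0^t(\tau s)^{-1/2}\,ds=\pi\,\bar t^{-1/2}r^{-1}b^{-2}.$$

**(iii) $d(\tau,z)<b/4$ and $|y|<b/4$.** Now $\big||z|-r\big|<b/4$, so $|z|>3r/4\ge 3b/4$. Hence $d(\tau,z)=\big||z|-c\tau\big|$. With $\ell=ct-r$, it follows that
$$|cs-\ell|=|c\tau-r|<\tfrac b2=\tfrac12\min(r,|\ell|).$$
Since $s\ge0$, this forces $\ell>0$, $cs>\ell/2$ and $c\tau>r/2$. In particular $|y|<cs/2$, so $d(s,y)=|y|$. The integrand is therefore
$$\lesssim r^{-3/2}\Big(\sqrt r+\big||z|-c\tau\big|\Big)^{-2}\big(\sqrt\ell+|y|\big)^{-6}.$$
Integrating first in $s$ and then in $y$ gives $O(r^{-2}\ell^{-3/2})$. Since $r+\ell=ct$ and $\min(r,\ell)=b\ge1$, we have $r\ell\gtrsim\bar t\,b$. Thus
$$r^{-2}\ell^{-3/2}\le r^{-1}(r\ell)^{-1/2}b^{-3/2}\lesssim\bar t^{-1/2}r^{-1}b^{-2}.\qquad∎$$

## 4. Space-time weights

For $t\ge0$ and $u\in\mathbb R$, let
$$H(t,u)=\max_{0\le\theta\le1}(\theta u-\theta^2t).$$
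As a maximum of linear functions, $H$ is subadditive in $(t,u)$. It is 1-Lipschitz in each variable, nondecreasing in $u$, and zero for $u\le0$. For $u\ge0$,
$$\frac u{\sqrt{\bar t}}-1\le H(t,u)\le\min\Big(u,\ 1+\frac{u^2}{4\bar t}\Big).\tag{9}$$
For the lower bound take $\theta=\bar t^{-1/2}$. For the upper bound use $\theta u-\theta^2\bar t\le u^2/(4\bar t)$.

Fix $\eta=\min\big(\kappa/20,\,1/(2D_0)\big)$ and define
$$E=e^{-\eta H(t,\,|x|-ct)},\qquad U=VE,\qquad \Lambda=(\sqrt{\bar t}+|x|)^{-3}E+\bar t^{-2}e^{-2\eta H(t,\,||x|-ct|)}.$$
The weight $U$ will define the norm for $f_2$, and $\Lambda$ is a slowly varying substitute for $\Phi_{D_0}$. For $P=(t,x)$ write $|P|=|t|+|x|$. Call a positive function $W$ on $[0,\infty)\times\mathbb R^3$ *slow* if
$$W(P)\lesssim e^{\kappa|P-P'|/2}\,W(P')\quad\text{for all }P,P'.$$

**Lemma 4.**

- (a) $E(P)E(P')\le E(P+P')$.
- (b) *The functions $\Lambda$, $U^2$ and $\bar t^{-1/2}U$ are slow.*
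- (c) $\Phi_{D_0}\lesssim\Lambda\lesssim U$.
- (d) *With $D=6/\eta$, one has $\Lambda+\mathbf 1_{|x|>ct}\,U\lesssim\Phi_D$. Also $\bar t^{-1/2}U\lesssim\Psi$.*

*Proof.* Put $u=\big||x|-ct\big|$.

(a) This follows from $|x+x'|\le|x|+|x'|$ and the monotonicity and subadditivity of $H$.

(b) Each of $\bar t$, $\sqrt{\bar t}+|x|$ and $\sqrt{\bar t}+d$ is Lipschitz and at least 1. Its values at $P$ and $P'$ therefore have ratio $\lesssim1+|P-P'|$. The exponents in the three functions are $6\eta$-Lipschitz, and $6\eta<\kappa/2$.

(c) The Riesz term is $\lesssim\Lambda$ because $E=1$ for $|x|\le ct$. The Huygens term is $\lesssim\Lambda$ by the upper bound in (9). That bound also gives
$$E\ge e^{-\eta H(t,|x|)}\gtrsim\max\big(e^{-|x|^2/(2D_0\bar t)},\ e^{-|x|/(2D_0)}\big).$$
So the diffusion and exponential terms, divided by $E$, are $\lesssim(\sqrt{\bar t}+|x|)^{-3}$. This proves $\Phi_{D_0}\lesssim\Lambda$.

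The first term of $\Lambda$ is at most $U$, since $d\le|x|$. For the second, combine $e^{-\eta H(t,u)}\le E$ with the following consequence of the lower bound in (9):
$$V^{-1}\le(\sqrt{\bar t}+ct+u)(\sqrt{\bar t}+u)^2\lesssim\bar t^{\,2}\big(1+u/\sqrt{\bar t}\,\big)^3\lesssim\bar t^{\,2}e^{\eta H(t,u)}.$$

(d) Let $Z=\bar t^{-2}e^{-\eta H(t,u)}$. For $|x|\le ct$, the function $\Lambda$ is at most the Riesz term plus $Z$. For $|x|>ct$ we have $V\le\bar t^{-2}$, so $\Lambda\lesssim U\le Z$.

If $u\le2t$, the choice $\theta=u/(2\bar t)$ gives $H(t,u)\ge u^2/(4\bar t)$. If $u>2t$, the choice $\theta=1$ gives $H(t,u)\ge u/2\ge(t+|x|)/6$. In both cases $Z\le\Phi_D$, which proves the first assertion.

Finally, $V=(\sqrt{\bar t}+|x|)^{-3}$ for $|x|\le ct/2$, and $V\lesssim\bar t^{-1}(\sqrt{\bar t}+u)^{-2}$ otherwise. Hence $\bar t^{-1/2}U\le\bar t^{-1/2}V\lesssim\Psi$. ∎

## 5. The linearized equation with a source

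Define
$$\mathcal Tg(t,x,\xi)=\int_0^te^{-\nu\tau}g(t-\tau,x-\tau\xi,\xi)\,d\tau,\qquad\mathcal Gg(t)=\int_0^t\mathbb G^{t-s}g(s)\,ds.$$
The sources below are bounded in time with values in $L^2_{x,\xi}$. Since $K$ is bounded on that space, Duhamel's formula gives
$$\mathcal Gg=\mathcal T(K\mathcal Gg+g).\tag{10}$$

**Lemma 5.**

- (a) *If $|g|\le\nu m\,e^{-\kappa(t+|x|)}$, then $|\mathcal Gg|\lesssim m\Lambda$.*
- (b) *If $|g|\le\nu m\,U^2$ and $g$ is microscopic, then $|\mathcal Gg|\lesssim m\,\bar t^{-1/2}U$.*

*Proof.* Let $(w,W)=(e^{-\kappa|P|},\Lambda)$ in case (a), and $(w,W)=(U^2,\bar t^{-1/2}U)$ in case (b). In both cases $W$ is slow and $w\lesssim W$. For the latter, use $1\le\Lambda(0)\lesssim e^{\kappa|P|/2}\Lambda(P)$ in (a), and $U\le\bar t^{-3/2}$ in (b). Put $h=\mathcal Gg$.

**The $L^2_\xi$ bound.** Cut $g(s)$ into its restrictions to the unit cubes in $x$ centred at the points $j\in\mathbb Z^3$. Each piece is supported in a unit ball and is $\lesssim w(s,j)\langle\xi\rangle^{-3}$. In case (b), each piece is microscopic.

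Apply the translated Liu–Yu estimate to each piece and use $\Phi_{D_0}\lesssim\Lambda$. Since $\Lambda$ and $w$ vary by bounded factors on unit cubes, the sum over $j$ is bounded by a constant times the corresponding integral. With $P=(t,x)$ and $P'=(s,y)\in[0,t]\times\mathbb R^3$, we obtain in case (a)
$$\|h(P)\|_{L^2_\xi}\lesssim\int\Lambda(P-P')e^{-\kappa|P'|}\,dP'\lesssim\Lambda(P)\int e^{-\kappa|P'|/2}\,dP'\lesssim W(P).\tag{11}$$
In case (b), use $\Lambda\lesssim VE$, then $E\le1$ and Lemma 4(a), and finally Lemma 3:
$$\|h(P)\|_{L^2_\xi}\lesssim\int(1+t-s)^{-1/2}\,U(P-P')\,U(P')^2\,dP'\le E(P)J(P)\lesssim W(P).$$

**Velocity decay.** By slowness and (4), $W(t-\tau,x-\tau\xi)\lesssim e^{\nu\tau/2}W(t,x)$. Hence, for every $\varphi=\varphi(\xi)\ge0$,
$$\mathcal T(\varphi W)\lesssim\nu^{-1}\varphi W.\tag{12}$$
In particular $|\mathcal Tg|\lesssim mW$. The $L^2_\xi$ bound gives $|Kh|\lesssim W$.

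Whenever $|Kh|\lesssim\langle\xi\rangle^{-k}W$, equations (10) and (12) give $|h|\lesssim\langle\xi\rangle^{-\min(k+1,\beta)}W$. By Grad's bound, $Kh$ then satisfies the same estimate. Starting from $k=0$, we reach $|h|\lesssim mW$ in finitely many steps. ∎

## 6. Proof of Theorem 1

Let $\psi=\langle\xi\rangle\min(\langle\xi\rangle,t)+t+|x|$, so that $e^{-\kappa\psi}=\omega e^{-\kappa(t+|x|)}$. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of functions of $(t,x,\xi)$ with norms
$$\|g\|_{\mathcal X}=\big\|g/(me^{-\kappa\psi})\big\|_{L^\infty},\qquad\|h\|_{\mathcal Y}=\big\|h/(mU)\big\|_{L^\infty}.$$
Put $g_0=e^{-\nu t}f_0(x-t\xi,\xi)$. By (10), a fixed point of
$$\mathcal N(f_1,f_2)=(\varepsilon g_0,0)+\big(\mathcal T\mathcal K_sf_1,\ \mathcal G\mathcal K_bf_1\big)+\big(\mathcal TB(f_1,f_2),\ \mathcal G\Gamma(f_2,f_2)\big)$$
in $\mathcal X\times\mathcal Y$ is a mild solution of (1).

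Along a characteristic, $\psi$ grows at rate at most $\langle\xi\rangle+1+|\xi|\le\nu$. It follows that
$$\|g_0\|_{\mathcal X}\le e^\kappa\le2,\qquad\|\mathcal T(\nu g)\|_{\mathcal X}\le(1-\kappa)^{-1}\|g\|_{\mathcal X}.\tag{13}$$

**The linear part.** Lemma 2 and (13) give
$$\|\mathcal T\mathcal K_sf_1\|_{\mathcal X}\le(1-\kappa)\|f_1\|_{\mathcal X}.$$
Since $M^{-1/2}$ is bounded on $|\xi|<R$, Lemmas 2 and 5(a) give
$$|\mathcal G\mathcal K_bf_1|\lesssim\|f_1\|_{\mathcal X}\,m\Lambda.\tag{14}$$
As $\Lambda\lesssim U$, we get $\|\mathcal G\mathcal K_bf_1\|_{\mathcal Y}\le C_1\|f_1\|_{\mathcal X}$. Equip $\mathcal X\times\mathcal Y$ with the norm
$$\|f_1\|_{\mathcal X}+\frac\kappa{2C_1}\|f_2\|_{\mathcal Y}.$$
The linear part of $\mathcal N$ then has norm at most $1-\kappa/2$.

**The quadratic part.** Since $\sqrt M\lesssim\omega$ and $U\le1$, we have $|\sqrt Mf_2|\lesssim\|f_2\|_{\mathcal Y}\,\omega m$. Every term of $B$ contains a factor $f_1$, which supplies $e^{-\kappa(t+|x|)}$. By Lemma 2 and (13), $\mathcal TB$ is therefore a sum of bounded bilinear maps into $\mathcal X$.

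Next, the difference
$$\Gamma(h,h)-\Gamma(\tilde h,\tilde h)=\Gamma(h-\tilde h,h)+\Gamma(\tilde h,h-\tilde h)$$
is microscopic. Lemmas 2 and 5(b) give
$$\big|\mathcal G\Gamma(h,h)-\mathcal G\Gamma(\tilde h,\tilde h)\big|\lesssim\big(\|h\|_{\mathcal Y}+\|\tilde h\|_{\mathcal Y}\big)\|h-\tilde h\|_{\mathcal Y}\;m\,\bar t^{-1/2}U.\tag{15}$$
Thus, on the closed ball of radius $a$ about the origin, the quadratic part has Lipschitz constant at most $C_2a$.

**The fixed point.** Take $a=8\varepsilon/\kappa$, with $\varepsilon$ so small that $C_2a\le\kappa/4$. On this ball $\mathcal N$ has Lipschitz constant at most $1-\kappa/4$, and $\|\mathcal N(0)\|\le2\varepsilon=\kappa a/4$. So $\mathcal N$ is a contraction of the ball into itself. Its fixed point satisfies
$$\|f_1\|_{\mathcal X}+\|f_2\|_{\mathcal Y}\lesssim\varepsilon.$$

The bound on $f_1$ is exactly (2). For $f_2=\mathcal G\mathcal K_bf_1+\mathcal G\Gamma(f_2,f_2)$, apply (14), then (15) with $\tilde h=0$, and finally Lemma 4(d):
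$$\langle\xi\rangle^\beta|f_2|\lesssim\varepsilon\Lambda+\varepsilon^2\,\bar t^{-1/2}U\lesssim\varepsilon\,\Phi_D+\varepsilon^2\,\mathbf 1_{|x|\le ct}\,\Psi.$$
This is (3). ∎

**Remark (uniqueness).** For a small constant $a_0$, and after decreasing $\varepsilon_0$ if necessary, $f=f_1+\sqrt Mf_2$ is the only mild perturbation with data $\varepsilon f_0$ and $|f|\le a_0m$. Indeed, the difference $h=f-\tilde f$ of two such solutions satisfies
$$h=\mathcal T\big(\mathcal Kh+Q(f,h)+Q(h,\tilde f)\big).$$
On $[0,t_0]$, Lemma 2 with $\omega=1$ gives $\|h/m\|_\infty\le\big((1-\kappa)^2+Ct_0+Ca_0\big)\|h/m\|_\infty$. Hence $h=0$ on a time interval of fixed length, and the argument can be repeated.
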